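# A short proof of the Day–Reimann theorem on c.e. sets and PA degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Reimann proved that a set of PA degree either computes a given c.e. set $A$ or computes the halting problem together with $A$. We prove this in a few lines from the definition of PA degree. The proof uses no measures, no recursion theorem, no approximations to oracle computations and no settling times. We also give a two-paragraph proof, without compactness, of the theorem on random c.e. sets from which Day and Reimann derived their result.

## 1. Introduction

We identify sets with their characteristic functions and write $K=\emptyset'$. A set has *PA degree* if it computes a complete consistent extension of Peano arithmetic. The main result of Day and Reimann [3] has a degree-theoretic form and a measure-theoretic form. We prove both at full strength, independently of each other.

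**Theorem 1** ([3, Corollary 2.1]). *If $A$ is c.e., $P$ has PA degree and $A\not\le_T P$, then $K\le_T P\oplus A$.*

**Theorem 2** ([3, Theorem 1.12]). *Let $\mu$ be a Borel probability measure on $2^\omega$. If $A$ is c.e., $\mu$-random and not an atom of $\mu$, then $K\le_T R\oplus A$ for every representation $R$ of $\mu$.*

### Previous proofs

Day and Reimann first prove Theorem 2 for a representation that witnesses the randomness of $A$. They then reach all representations by a compactness argument. To deduce Theorem 1 they use Levin's neutral measures, together with results of Day and Miller [2] on computing these measures from PA degrees and on their atoms.

A footnote in [3] reports that Kučera and Miller independently found proofs of Theorem 1 without measures. The simplest written argument I know is Miller's [6, Theorem 4.1 and the remark after Theorem 4.2]; see also [1]. It is written for diagonally non-computable (DNC) functions, and Miller notes that it adapts to PA degrees. It has four steps.

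1. Reserve infinitely many values of the diagonal function for each $m$. If $m$ enters $K$ at stage $s$, copy into these values the results of computations with oracle $A_s$.
2. Obtain from $P$, for each $m$, a candidate for a function that is DNC relative to $A$. If every candidate fails, use $P\oplus A$ to find a computation refuting the $m$th one.
3. Find a stage $f(m)$ at which this computation is $A$-correct.
4. Show that $m$ cannot enter $K$ after stage $f(m)$, so that $f$ computes $K$.

I have not seen a text of Kučera's proof, so my comparison is with [3] and [6].

### What is new

Our proof of Theorem 1 consists of one definition and one search. We obtain a function $h\le_T P$ such that
$$K(m)=A(n)\quad\text{for every } n \text{ with } h(m,n)\ne A(n).$$
As in step 2, we search for an error in a $P$-computable guess. Here, however, the error itself gives the answer. Steps 3 and 4, which remain even when Miller's argument is specialized to Theorem 1, disappear, as does the copying in step 1. The verification never mentions a stage. For this reason it also works for $\Pi^1_1$ sets, where it still produces a Turing reduction (Section 5).

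For Theorem 2 we keep Day and Reimann's test. The new observation is that the one instance of it needed to compute $K$ depends only on the measure. This removes the compactness argument, and with it the need for a coding of measures in which the representations of $\mu$ form an effectively closed set.

The generalization of van Lambalgen's theorem in [3] is a separate result, which we neither use nor reprove.

## 2. Proof of Theorem 1

We use only the standard fact that *every partial computable $\{0,1\}$-valued function $\psi$ has a total $\{0,1\}$-valued extension $h\le_T P$*. To see this, take a completion $T\le_T P$ of Peano arithmetic, and put $h(x)=1$ exactly when $T$ contains the sentence "the program for $\psi$ outputs $1$ on input $x$". Peano arithmetic proves this sentence if $\psi(x)=1$ and refutes it if $\psi(x)=0$.

**Proof of Theorem 1.** Enumerate $A$ and $K$ in alternating steps. Let $\psi(m,n)=1$ if the first of the events "$n$ appears in $A$" and "$m$ appears in $K$" to occur is the former, and $\psi(m,n)=0$ if it is the latter. Let $h\le_T P$ be a total extension of $\psi$. If exactly one of the two events occurs, then it is the first, so
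$$A(n)\neq K(m)\ \Longrightarrow\ h(m,n)=A(n).\tag{$*$}$$
Given $m$, use $P\oplus A$ to find an $n$ with $h(m,n)\ne A(n)$. There is one, because $A\not\le_T P$. By $(*)$, $K(m)=A(n)$. ∎

**Remarks.** The last three sentences use nothing about $A$ and $K$ except $(*)$. They therefore prove the following statement about arbitrary sets.

> $(\dagger)$ Let $A,B\subseteq\omega$, and let $h:\omega^2\to\{0,1\}$ satisfy $h(m,n)=A(n)$ whenever $A(n)\neq B(m)$. Then $A\le_T h$ or $B\le_T h\oplus A$.

Both ingredients have classical antecedents. The definition of $\psi$ is Rosser's comparison of witnesses, as in the reduction principle for c.e. sets. The hypothesis of $(\dagger)$ makes $A$ and $\omega\setminus B$ a Kalimullin pair relative to $h$, and the search is a Turing version of the basic argument about such pairs in the enumeration degrees [5]. The contribution here is that these two observations already give Theorem 1.

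## 3. Proof of Theorem 2

Write $\sigma\prec X$ if the string $\sigma$ is an initial segment of $X$, and let $[\sigma]=\{X:\sigma\prec X\}$. The only property of representations we need is that the relation $\mu[\sigma]<2^{-m}$ is c.e. in every representation of $\mu$.

For a representation $Q$ of $\mu$, a *$Q$-test* is a uniformly $\Sigma^0_1(Q)$ sequence of classes $V_k$ with $\mu(V_k)\le2^{-k}$. As in [3], $A$ is *$\mu$-random* if there is some representation $Q$ such that $A\notin\bigcap_kV_k$ for every $Q$-test. This $Q$ need not be the $R$ of the theorem.

**Proof of Theorem 2.** Fix computable enumerations $(A_s)$ and $(K_s)$. If $m\notin K$, let $U_m=\emptyset$. If $m$ enters $K$ at stage $s$, let
$$U_m=\bigcup\{[\sigma]:\sigma\prec A_s\text{ and }\mu[\sigma]<2^{-m}\}.$$
These cylinders are nested, so $\mu(U_m)\le2^{-m}$. Hence the classes $V_k=\bigcup_{m>k}U_m$ form a $Q$-test for *every* representation $Q$ of $\mu$. Since $A$ is $\mu$-random, it lies in only finitely many $U_m$.

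Given $m$, use $R\oplus A$ to find $\sigma\prec A$ with $\mu[\sigma]<2^{-m}$, which exists because $\mu\{A\}=0$. Then find $t$ with $\sigma\prec A_t$. If $m$ enters $K$ at a stage $s>t$, then $A_t\subseteq A_s\subseteq A$ gives $\sigma\prec A_s$, so $A\in U_m$. Thus the answer $K_t(m)$ equals $K(m)$ for all but finitely many $m$, and $K\le_T R\oplus A$. ∎

If $R$ itself witnesses the randomness of $A$, we may replace $(K_s)$ by an $R$-computable enumeration of $R'$. Then $(V_k)$ is an $R$-test, and the same proof gives $R'\le_T R\oplus A$. This is [3, Proposition 1.11].

## 4. The applications in Day and Reimann's paper

Both theorems are now proved. For completeness we derive the consequences drawn from them in [3].

A set $B$ is in the *independence spectrum* of $A$ if $(A,B)$ is $\mu\times\mu$-random for some $\mu$ with $\mu\{A,B\}=0$. As in [3], tests for $\mu\times\mu$ are taken relative to a representation of $\mu$.

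**Corollary 3** ([3, Corollary 1.13]). *If $A$ is c.e., then no $B\le_T K$ is in the independence spectrum of $A$.*

*Proof.* Suppose that $\mu\{A,B\}=0$ and that the representation $R$ witnesses the $\mu\times\mu$-randomness of $(A,B)$. Then $A$ is $\mu$-random, since an $R$-test $(V_k)$ capturing $A$ would give an $R$-test $(V_k\times2^\omega)$ capturing $(A,B)$. By Theorem 2, $B=\Phi^{R\oplus A}$ for some Turing functional $\Phi$.

Let $W_k$ be the class of pairs $(X,Y)$ such that some $\sigma$ with $\mu[\sigma]<2^{-k}$ is an initial segment of both $Y$ and the possibly partial function $\Phi^{R\oplus X}$. These classes are uniformly $\Sigma^0_1(R)$. For fixed $X$ the relevant cylinders $[\sigma]$ are nested, so $(\mu\times\mu)(W_k)\le2^{-k}$ by Fubini's theorem. Since $\mu\{B\}=0$, every $W_k$ contains $(A,B)$, a contradiction. ∎

Write $P\gg Z$ if $P$ computes a member of every nonempty $\Pi^0_1(Z)$ subclass of $2^\omega$. We use the standard facts that this holds exactly when $P$ computes a $\{0,1\}$-valued function that is DNC relative to $Z$, and that $P\gg\emptyset$ exactly when $P$ has PA degree; see [4, 8].

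**Corollary 4** ([3, Theorem 2.2 and Corollary 2.3]; see also [6, Theorem 4.2]). *If $A$ is c.e., $P$ has PA degree and $K\not\le_T P\oplus A$, then $P\gg A$ and $A'\le_T P\oplus K$. Consequently, a c.e. set $A$ is low if and only if $A<_TP<_TK$ for some $P$ of PA degree.*

*Proof.* As in [3], consider the pairs $(f,g)$ of $\{0,1\}$-valued functions such that $f$ is DNC and $g$ is DNC relative to $f$. They form a nonempty $\Pi^0_1$ class, so $P$ computes such a pair, and $P\gg f\gg\emptyset$. Since $K\not\le_T f\oplus A$, Theorem 1 gives $A\le_T f$. Hence $P\gg A$.

Now define $\psi$ as in Section 2, with the pair $(K,A')$ in place of $(A,K)$. This $\psi$ is partial $A$-computable, so it has a total $\{0,1\}$-valued extension $h\le_T P$. Since $K\not\le_T P$, statement $(\dagger)$ gives $A'\le_T P\oplus K$.

In particular, $A<_TP<_TK$ implies $A'\le_TK$. Conversely, the relativized low basis theorem [4] gives $P\gg A$ with $P'\le_TA'$. If $A$ is low, then $P$ is low and $A<_TP<_TK$. ∎

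The second paragraph replaces the appeal to Arslanov's completeness criterion in [3].

## 5. The same proof for $\Pi^1_1$ sets

The arguments in [3] and [6] compute $K$ by bounding the stage at which a number can enter it. That method gives no Turing reduction when the stages are transfinite. Statement $(\dagger)$ applies unchanged, as the following illustration shows.

Let $\mathcal O$ be Kleene's complete $\Pi^1_1$ set, and let $\le_h$ denote hyperarithmetical reducibility. We use three classical results; see [7].

- *Reduction.* Any two $\Pi^1_1$ sets have disjoint $\Pi^1_1$ subsets, one of each, with the same union.
- *Gandy's basis theorem.* Every nonempty $\Sigma^1_1$ class has a member $X$ with $\mathcal O\not\le_hX$.
- *Spector's theorem.* If $A$ is $\Pi^1_1$ and not hyperarithmetical, then $\mathcal O\le_hA$.

**Proposition 5.** *There is a set $X$ with $\mathcal O\not\le_hX$ such that $\mathcal O\le_TX\oplus A$ for every non-hyperarithmetical $\Pi^1_1$ set $A$.*

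*Proof.* Let $(C_e)$ be a uniformly $\Pi^1_1$ list of all $\Pi^1_1$ sets. Reduce $\{(e,m,n):n\in C_e\}$ and $\{(e,m,n):m\in\mathcal O\}$ to disjoint $\Pi^1_1$ sets $U$ and $V$, respectively. The sets that contain $U$ and are disjoint from $V$ form a nonempty $\Sigma^1_1$ class. Choose a member $X$ with $\mathcal O\not\le_hX$.

We have $X(e,m,n)=C_e(n)$ whenever $C_e(n)\ne\mathcal O(m)$. If $C_e$ is not hyperarithmetical, then $C_e\not\le_TX$ by Spector's theorem. So $(\dagger)$ gives $\mathcal O\le_TX\oplus C_e$. ∎
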